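# The ∀∃ theory of the provability algebra of arithmetic is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The provability algebra of a theory is its Lindenbaum algebra with the provability operator. For Peano arithmetic, its universal theory is decidable (Solovay) and its full first-order theory is undecidable (Shavrukov). We settle the decision problem for its ∀∃ theory: this fragment is undecidable, already for five universal quantifiers and one existential quantifier. In contrast, its positive ∀∃ theory is decided by an explicit finite game. The game also answers Kurahashi's question about the Friedman–Goldfarb–Harrington theorem with parameters. The results hold for every computably enumerable extension of PA of infinite height.

## 1. Introduction

Let $T$ be a computably enumerable theory containing PA, possibly in a richer language. Let $\Box$ be its standard provability predicate, chosen so that PA verifies that $T$ contains PA. We assume throughout that $T$ has *infinite height*, meaning that $T\nvdash\Box^n\bot$ for all $n$. Every $\Sigma_1$-sound theory has infinite height.

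The *provability algebra* $\mathfrak D_T$, also called the Magari or diagonalizable algebra of $T$, is the Boolean algebra of sentences modulo $T$-provable equivalence, with the operator $\Box$. Its terms are modal formulas. The equation $\varphi=\top$ means $T\vdash\varphi$, and $\varphi\le\psi$ means $T\vdash\varphi\to\psi$. A prenex sentence about $\mathfrak D_T$ is *positive* if its matrix is built from equations by conjunction and disjunction. In the prefixes ∀∃ and ∀∃∀, each symbol stands for a block of quantifiers.

The Friedman–Goldfarb–Harrington (FGH) theorem says that for every $\Sigma_1$ sentence $\sigma$ there is a $\varphi$ with $\Box\varphi=\sigma\vee\Box\bot$; see [11]. It allows many existence theorems about self-reference to be stated as ∀∃ sentences about $\mathfrak D_T$. One of its own consequences is
$$\forall p_1p_2\,\exists q\ (\Box q=\Box p_1\vee\Box p_2).$$

### Previous results

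- Solovay's completeness theorems [10] imply that the universal theory of $\mathfrak D_{\rm PA}$ is decidable.
- Artemov and Beklemishev [1] proved that its 0-generated subalgebra has a decidable first-order theory.
- Shavrukov [9] proved that the full first-order theory of $\mathfrak D_{\rm PA}$ is undecidable. His proof uses several quantifier alternations. Decidability of the ∀∃ fragment was left open; see the surveys [2, 3].
- Lindström and Shavrukov [8] proved that the ∀∃ theory of a related structure, the lattice of $\Sigma_1$ sentences of PA, is decidable.
- Kurahashi [6] studied which forms the sentence $\varphi$ in the FGH theorem can take. He gave criteria for Boolean forms with parameters and for modal forms without parameters. He asked for the modal case with parameters [6, Problem 3.25].

### New results

**Theorem 1.** *The ∀∃ theory of $\mathfrak D_T$ is undecidable. More precisely, there are a modal formula $s(\vec p)$ and a computable map from Turing machines $M$ to modal formulas $A_M(\vec p,q)$, both independent of $T$, such that*
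$$M\text{ halts on the blank tape}\iff \mathfrak D_T\models\forall p_1\dots p_5\,\exists q\ \bigl(A_M(\vec p,q)\ne\top\ \text{ or }\ s(\vec p)=\bot\bigr).$$

For PA the number of alternations is optimal, by Solovay's theorems. The next result shows that the inequation cannot be removed.

**Theorem 2.** *The positive ∀∃ theory of $\mathfrak D_T$ is decidable and does not depend on $T$. In particular, it is decidable whether a modal equation has a solution for every choice of its parameters.*

Corollary 12 derives from this an answer to Kurahashi's problem. Theorem 2 does not extend to the next level.

**Theorem 3.** *The positive ∀∃∀ theory of $\mathfrak D_T$ is undecidable.*

Here is the idea of Theorem 1. A sentence $a$ determines the operator $\varphi\mapsto\Box(a\to\varphi)$, and one universal quantifier can assert identities between such operators. By iterating a strengthened FGH theorem we build a "clock" whose reading advances by one with each application of $\Box$. Relative to this clock, suitable operators compose exactly like the maps $n\mapsto n+1$, $n\mapsto 2n$ and $n\mapsto 3n$. A fourth operator stores a computation, and finitely many inequalities check it.

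## 2. Three fixed points

We take the $\Sigma_1$ formulas to be closed under $\wedge$, $\vee$, $\exists$ and bounded $\forall$. The letters $\sigma,\tau$ range over $\Sigma_1$ sentences, also when we reason inside PA. Fix a $\Sigma_1$ truth definition $\mathrm{Tr}(x)\equiv\exists y\,\mathrm{Wit}(y,x)$ for these sentences, with Wit primitive recursive. Inside formulas, "true" refers to Tr. PA verifies that $T$ proves every true $\Sigma_1$ sentence and every equivalence $\sigma\leftrightarrow\mathrm{Tr}(\sigma)$.

"Proof" means $T$-proof. We identify expressions with their codes, and the code of a proof bounds the codes of all formulas in it. Free variables under $\Box$ are replaced by numerals as usual.

For variable $k\ge1$, the $\Sigma_1$ formula $\Box^k\varphi$ says that $\varphi$ preceded by $k-1$ boxes is provable. PA proves the following standard facts: the set $\{\varphi:\Box^k\varphi\}$ is closed under $T$-consequence, it grows with $k$, and $\Box^k\Box^l\varphi\leftrightarrow\Box^{k+l}\varphi$. See [4, 7] for background.

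The first two lemmas use the fixed-point technique for partial conservativity due to Guaspari and Lindström [5, 7]. The first is a formalized version of Lindström's replacement of an enumerable set of sentences by a single sentence.

**Lemma 4.** *Let a $\Sigma_1$ formula define a set $V$ of $\Sigma_1$ sentences. There is a sentence $a$ such that PA proves: for all $\sigma$, $\Box(a\to\sigma)$ holds if and only if $T+V\vdash\sigma$.*

*Proof.* Let $V_y$ be the finite part of $V$ enumerated by stage $y$. By the diagonal lemma choose $a$ with
$$\mathrm{PA}\vdash a\leftrightarrow\forall y\,\bigl(R(y)\to\text{all members of }V_y\text{ are true}\bigr).$$
Here $R(y)$ says that every $\sigma$ for which $a\to\sigma$ has a proof $\le y$ is true.

Reason in PA. For each $y$, the theory $T$ verifies the list of proofs $\le y$, and so $T+a\vdash R(y)$. Hence $T+a$ proves every member of $V$. This gives one direction.

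Conversely, let $z$ prove $a\to\sigma$. Then $T+\neg\sigma\vdash\forall y\ge z\,\neg R(y)$, so $T+V_z+\neg\sigma\vdash a$. Since $T\vdash a\to\sigma$, we get $T+V_z\vdash\sigma$. ∎

The case $\sigma=\bot$ of the next lemma is the FGH theorem.

**Lemma 5.** *There is a primitive recursive map $\tau\mapsto\tau'$ on $\Sigma_1$ sentences such that PA proves, for all $\tau$ and $\sigma$,*
$$\mathrm{Tr}(\tau')\to\mathrm{Tr}(\tau)\qquad\text{and}\qquad \Box(\tau'\vee\sigma)\leftrightarrow\mathrm{Tr}(\tau)\vee\Box\sigma .$$

*Proof.* By the diagonal lemma with a parameter, let $\tau'$ say:

> There is a $y$ such that $\mathrm{Wit}(y,\tau)$, and every $\sigma$ for which $\tau'\vee\sigma$ has a proof $\le y$ is true.

This is $\Sigma_1$, and the first assertion is immediate. For the second, reason in PA.

Clearly $\Box\sigma$ implies $\Box(\tau'\vee\sigma)$. Suppose $\mathrm{Wit}(y,\tau)$. The theory $T+\neg\tau'$ proves each of the finitely many $\Sigma_1$ sentences whose disjunction with $\tau'$ has a proof $\le y$. It therefore proves $\tau'$. Thus $\Box\tau'$, and hence $\Box(\tau'\vee\sigma)$.

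Conversely, suppose that $z$ proves $\tau'\vee\sigma$ and that $\tau$ is false. Then $T$ verifies that no $y<z$ witnesses $\tau$. By the definition of $\tau'$ we get $T\vdash\tau'\to\sigma$. Hence $T\vdash\sigma$. ∎

**Lemma 6.** *Let $\kappa$ be a $\Sigma_1$ sentence with $T\vdash\Box^h\bot\to\kappa$ for all $h$. There is a sentence $\theta$ such that:*

1. *$T\vdash\theta\wedge\Box\sigma\to\sigma$ for every $\sigma$;*
2. *for $\tau=\Box\neg\theta$, the sentence $\kappa\wedge\Box\tau\wedge\neg\tau$ is consistent with $T$.*

*Proof.* Let $\theta$ say: every provable $\sigma$ such that $\kappa\to\Box\neg\theta$ has no proof $\le\sigma$ is true.

Suppose that $\kappa\to\Box\neg\theta$ is provable, and let $z$ be its least proof. Then $\theta$ is provably equivalent to a conjunction of at most $z$ sentences of the form $\Box\sigma\to\sigma$. We use the well-known theorem of the provability logic GL
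$$\Box\neg\bigwedge_{i<z}(\Box p_i\to p_i)\ \to\ \Box^{z+1}\bot .$$
It is valid in finite transitive irreflexive frames because each conjunct fails at no more than one point of a chain. Thus $T$ proves $\Box^{z+2}\bot\to\kappa$, $\kappa\to\Box\neg\theta$ and $\Box\neg\theta\to\Box^{z+1}\bot$. Löb's theorem gives $T\vdash\Box^{z+1}\bot$, contrary to infinite height.

So $T\nvdash\kappa\to\tau$, and (1) follows from the definition of $\theta$. If (2) failed, then $T\vdash\kappa\wedge\Box\tau\to\tau$. Since $T\vdash\kappa\to\Box\kappa$, this would give $T\vdash\Box(\kappa\to\tau)\to(\kappa\to\tau)$. Löb's theorem would then give $T\vdash\kappa\to\tau$. ∎

## 3. Provability operators that compute

Let $X$ be a primitive recursive set of positive integers. Let $\chi$ be its characteristic function, presented so that PA proves that its values are 0 and 1.

Words in the four letters $B,P,Q,F$ act in two ways. They act on positive integers, from left to right, by
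$$n\cdot B=n+1,\qquad n\cdot P=2n,\qquad n\cdot Q=3n,\qquad n\cdot F=2n+\chi(n).$$
Given sentences $a_P,a_Q,a_F$, they also act on sentences:
$$B(\varphi)=\Box\varphi,\qquad L(\varphi)=\Box(a_L\to\varphi)\quad(L=P,Q,F),\qquad (UV)(\varphi)=U(V(\varphi)).$$
The following proposition connects the two actions. The formula $d(n)$ should be read as "the clock shows $n$".

**Proposition 7.** *For every such $X$ and every $\Sigma_1$ sentence $\tau$, there are a formula $d(n)$ and sentences $a_P,a_Q,a_F$ such that PA proves the following, for each $\Sigma_1$ sentence $\sigma$ and each nonempty word $W$:*

* (a) $d(1)\leftrightarrow\Box\tau\wedge\neg\tau$;
* (b) $\forall n\ge1\,\bigl(d(n)\wedge\Box(d(n+1)\to\sigma)\to\Box\sigma\bigr)$;
* (c) $\forall n\ge1\,\bigl(d(n)\to(W(\sigma)\leftrightarrow\Box^{\,n\cdot W-n}\sigma)\bigr)$.

*Proof.* **Step 1: the clock.** Using Lemma 5, define a primitive recursive sequence of $\Sigma_1$ sentences by
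$$\varepsilon_1=\Box\tau,\qquad\varepsilon_2=\tau,\qquad\varepsilon_{n+1}=\varepsilon_n'\quad(n\ge2).$$
Put $e(n)\equiv\mathrm{Tr}(\varepsilon_n)$ and $d(n)\equiv e(n)\wedge\neg e(n+1)$. This gives (a). By Lemma 5 and provable $\Sigma_1$-completeness, PA proves, for all $n\ge1$ and all $\sigma$,
$$e(n+1)\to e(n),\qquad e(n)\to\Box e(n+1),\qquad \Box(e(n+2)\vee\sigma)\to e(n+1)\vee\Box\sigma. \tag{1}$$
Hence PA also proves that every instance of (1) is a theorem of $T$.

By induction on $k\ge1$ in PA, we obtain, for all $n\ge 1$ and all $\sigma$,
$$e(n)\to\Box^ke(n+k),\qquad \Box^k(e(n+k+1)\vee\sigma)\to e(n+1)\vee\Box^k\sigma. \tag{2}$$
For $k=1$ these are in (1). The induction step for the first formula applies $e(n+k)\to\Box e(n+k+1)$ under $\Box^k$. For the second, suppose $\Box^{k+1}(e(n+k+2)\vee\sigma)$. Applying (1) under $\Box^k$ gives $\Box^k(e(n+k+1)\vee\Box\sigma)$. The induction hypothesis, for the $\Sigma_1$ sentence $\Box\sigma$, now gives $e(n+1)\vee\Box^{k+1}\sigma$.

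It follows that PA proves, for all $n,k\ge1$ and all $\sigma$,
$$d(n)\to\bigl(\Box^k(d(n+k)\to\sigma)\leftrightarrow\Box^k\sigma\bigr). \tag{3}$$
For the nontrivial direction, the first formula of (2) turns $\Box^k(d(n+k)\to\sigma)$ into $\Box^k(e(n+k+1)\vee\sigma)$. The second formula and $\neg e(n+1)$ then give $\Box^k\sigma$. The case $k=1$ gives (b).

**Step 2: letters.** For $L\in\{P,Q,F\}$ let $g_L(n)=n\cdot L-n$. These functions are $n$, $2n$ and $n+\chi(n)$. Each is provably positive and nondecreasing for $n\ge1$. Obtain $a_L$ by applying Lemma 4 to
$$V_L=\{\sigma:\exists j\ge1\,(e(j)\wedge\Box^{g_L(j)}\sigma)\}.$$

Reason in PA and assume $d(n)$. Then $e(j)$ holds exactly for $1\le j\le n$. Hence $V_L=\{\sigma:\Box^{g_L(n)}\sigma\}$. This set contains all its $\Sigma_1$ consequences over $T$. So $\Box(a_L\to\sigma)\leftrightarrow\Box^{g_L(n)}\sigma$. This proves (c) for these three letters. For $B$ it is trivial.

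**Step 3: words.** We use external induction on length. Let $W=LU$, where $L$ is a letter and $U$ is nonempty. Reason in PA, assume $d(n)$, and put
$$k=n\cdot L-n,\qquad l=(n+k)\cdot U-(n+k).$$
The induction hypothesis for $U$ and $\sigma$ is a theorem of PA, so $T$ proves its instance
$$d(n+k)\to(U(\sigma)\leftrightarrow\Box^l\sigma).$$
Both $U(\sigma)$ and $\Box^l\sigma$ are $\Sigma_1$. Step 2 and two applications of (3) give
$$W(\sigma)\leftrightarrow\Box^kU(\sigma)\leftrightarrow\Box^k(d(n+k)\to U(\sigma))\leftrightarrow\Box^k(d(n+k)\to\Box^l\sigma)\leftrightarrow\Box^{k+l}\sigma .$$
Finally, $k+l=n\cdot W-n$. ∎

## 4. Encoding a machine by inequalities between words

### The computation array

Let $M$ be a deterministic Turing machine with a two-way infinite tape and blank symbol $b$. Let $\Delta$ consist of the tape symbols and the state–symbol pairs. Let $H\subseteq\Delta$ consist of the pairs that carry the halting state. One step of $M$ is given by a local rule $f:\Delta^3\to\Delta$ with $f(b,b,b)=b$.

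Let $\Gamma$ be the disjoint union of $\Delta$, $\Delta^2$ and two border symbols $\ell,r$, except that we identify $(b,b)$ with $b$. Define $\delta:\Gamma^2\to\Gamma\setminus\{\ell,r\}$ as follows.

- For $x,y,z\in\Delta$, put $\delta(x,y)=(x,y)$ and $\delta((x,y),(y,z))=f(x,y,z)$. These clauses overlap only at $\delta(b,b)=b$.
- On the remaining pairs without border symbols, $\delta$ has value $b$.
- $\delta(r,\ell)$ is the initial state scanning a blank. In all other pairs, a border symbol is treated as $b$.

For $(i,j)\ne(0,0)$ define
$$C(i,0)=\ell,\qquad C(0,j)=r,\qquad C(i+1,j+1)=\delta\bigl(C(i,j+1),C(i+1,j)\bigr).$$
By induction on $n$, for $|k|\le n$ the entry $C(n+1+k,\,n+1-k)$ is the content of tape cell $k$ at time $n$. The intervening antidiagonals hold pairs of adjacent cells. So $M$ halts if and only if some entry of $C$ is in $H$.

Choose a sufficiently large power of two $m$, and identify $\Gamma$ with a set of integers in $[m/2,m)$. Code pairs injectively by $\langle\gamma,n\rangle=mn-\gamma$. Let
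$$X=\{\langle C(i,j),\,2^{i+1}3^j\rangle:(i,j)\ne(0,0)\}.$$
This set is primitive recursive. It is the least set that contains $\langle\ell,4\rangle$ and $\langle r,6\rangle$ and is closed under the following *rules*, for all $n\ge2$:
$$\langle\ell,n\rangle\Rightarrow\langle\ell,2n\rangle,\qquad
\langle r,n\rangle\Rightarrow\langle r,3n\rangle,\qquad
\langle\alpha,3n\rangle,\ \langle\beta,2n\rangle\Rightarrow\langle\delta(\alpha,\beta),6n\rangle .$$
There is one rule of the third kind for each pair $\alpha,\beta\in\Gamma$. To check closure under it, note that if $2n$ and $3n$ both have the form $2^{i+1}3^j$, then so does $n$.

### The constraints

A *constraint* is an expression $U_1\wedge\dots\wedge U_k\le V$ with nonempty words. It *holds at $n$* if $\min_i n\cdot U_i\le n\cdot V$. An equation between words stands for two constraints.

For $a=2^i3^j$ and $c\ge0$, write $[a,c]$ for the word $P^iQ^jB^c$. It acts as $n\mapsto an+c$. For $k\in\{1,2,3,6\}$, $l\in\{2,3\}$ and $\alpha,\gamma\in\Gamma$, put
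$$U_{\gamma,k}=[mk,\ mk-\gamma],\qquad W_{\alpha,\gamma,l}=[l,\ 2(l\alpha-\gamma)+1-l].$$
The last offset is nonnegative because $l\alpha\ge m>\gamma$ and $l\le3$. None of these words contains $F$. Direct calculation gives
$$n\cdot U_{\gamma,k}=\langle\gamma,k(n+1)\rangle,\qquad
(2\langle\alpha,n\rangle+1)\cdot W_{\alpha,\gamma,l}=2\langle\gamma,ln\rangle+1. \tag{4}$$

The **global constraints** of $M$ are the following.

* **(G1)** $BP=PB^2$ and $BQ=QB^3$.
* **(G2)** For each rule, with premises $\langle\alpha_i,k_in\rangle$ and conclusion $\langle\gamma,kn\rangle$, the constraint
$$\bigwedge_i U_{\alpha_i,k_i}\,F\,W_{\alpha_i,\gamma,k/k_i}\ \le\ U_{\gamma,k}\,F .$$
* **(G3)** $U_{\gamma,1}F\le U_{\gamma,1}P$, for each $\gamma\in H$.

The **initial constraints** are the following.

* **(I1)** $P=B$ and $Q=B^2$.
* **(I2)** $B^{2x}\le B^{x-1}F$, for $x=\langle\ell,4\rangle$ and $x=\langle r,6\rangle$.

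This finite list is computable from $M$.

**Lemma 8.** *The initial constraints hold at 1. If $M$ does not halt, the global constraints hold at every $n\ge1$. For each $M$, these statements are provable in PA.*

*Proof.* (G1), (I1) and (I2) are immediate. By (4), (G3) says that $\langle\gamma,n+1\rangle\notin X$ for $\gamma\in H$. This is true if $M$ does not halt.

Write a constraint (G2) as $\bigwedge_iU_iFW_i\le VF$, and put $u_i=n\cdot U_i$ and $v=n\cdot V$. By (4), these numbers are the premises and the conclusion of the rule at $n+1$, and
$$(2u_i+1)\cdot W_i=2v+1. \tag{5}$$
If every $u_i$ is in $X$, then $v\in X$, and both sides have value $2v+1$. If some $u_i\notin X$, then
$$n\cdot U_iFW_i=(2u_i)\cdot W_i\le2v\le n\cdot VF,$$
since $W_i$ acts strictly increasingly.

This section has used only elementary inductions about primitive recursive objects, so the argument formalizes in PA. ∎

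## 5. Undecidability

Name the five parameters $\theta,t,a_P,a_Q,a_F$, and abbreviate
$$\tau=\Box\neg\theta,\qquad s=t\wedge\Box\tau\wedge\neg\tau .$$
Let $A_M$ be the conjunction of the following modal formulas:

* **(A1)** $\theta\to\neg\Box\bot$ and $\theta\wedge\Box\Box q\to\Box q$;
* **(A2)** $t\wedge\Box(t\to\Box q)\to\Box\Box q$;
* **(A3)** $t\wedge\bigwedge_iU_i(\Box q)\to V(\Box q)$, for each global constraint $\bigwedge_iU_i\le V$;
* **(A4)** $s\wedge U(\Box q)\to V(\Box q)$, for each initial constraint $U\le V$.

Theorem 1 is the combination of the next two lemmas.

**Lemma 9.** *If $M$ does not halt, there are values of the parameters such that $s\ne\bot$ and $A_M=\top$ for all $q$.*

*Proof.* Let $G(N)$ be the primitive recursive statement that the global constraints hold at all $n$ with $1\le n\le N$. By Lemma 8, PA proves each numerical instance of $G$. It need not prove $\forall N\,G(N)$, so we put
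$$\kappa\equiv\exists h\ge1\,\bigl(\Box^h\bot\wedge G(h+1)\bigr).$$
Lemma 6 applies to $\kappa$ and supplies $\theta$. This gives (A1). Apply Proposition 7 to $X$ and $\tau=\Box\neg\theta$ to obtain $d,a_P,a_Q,a_F$. Finally, put
$$t\equiv\exists n\ge1\,\exists h\ge1\,\bigl(d(n)\wedge\Box^h\bot\wedge G(n+h)\bigr).$$
By Proposition 7(a), $\kappa\wedge\Box\tau\wedge\neg\tau$ implies $s$. So $s\ne\bot$ by Lemma 6.

Fix $q$ and put $\sigma=\Box q$. Reason in PA, and assume $t$ with witnesses $n,h$.

For (A2), suppose $\Box(t\to\sigma)$. If $h=1$, then $\Box\bot$ holds, and hence $\Box\sigma$. If $h>1$, then $\Box(\Box^{h-1}\bot\wedge G(n+h))$ holds. So $\Box(d(n+1)\to t)$, using the witnesses $n+1$ and $h-1$. Thus $\Box(d(n+1)\to\sigma)$, and Proposition 7(b) gives $\Box\sigma$.

For (A3), the constraint holds at $n$ because of $G(n+h)$. Choose $i$ with $n\cdot U_i\le n\cdot V$. By Proposition 7(c), $U_i(\sigma)$ implies $V(\sigma)$.

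The same argument proves (A4), since $s$ implies $d(1)$ and the initial constraints hold at 1. ∎

The converse uses no clock. It concerns arbitrary sentences that satisfy the identities.

**Lemma 10.** *If $M$ halts, then any values of the parameters for which $A_M=\top$ for all $q$ satisfy $s=\bot$.*

*Proof.* Let $\mathcal B=\{\Box q:q\in\mathfrak D_T\}$. Every word maps $\mathcal B$ into $\mathcal B$. For $c\in\{s,t\}$, write $\bigwedge_iU_i\preceq_cV$ if
$$c\wedge\bigwedge_iU_i(\sigma)\le V(\sigma)\qquad\text{for all }\sigma\in\mathcal B.$$
Write $U\sim_cV$ if $U\preceq_cV$ and $V\preceq_cU$. By (A3) and (A4), the global constraints hold for $\preceq_t$ and the initial constraints hold for $\preceq_s$. Since $s\le t$, the relation $\preceq_t$ implies $\preceq_s$.

Both relations are preserved when all the words are multiplied on the right by the same word. Moreover, $\preceq_t$ *is preserved under multiplication on the left by $B$*. Indeed, if $t\wedge\bigwedge_iU_i(\sigma)\le V(\sigma)$, then $\bigwedge_i\Box U_i(\sigma)\le\Box(t\to V(\sigma))$. Since $V(\sigma)\in\mathcal B$, (A2) gives $t\wedge\bigwedge_i\Box U_i(\sigma)\le\Box V(\sigma)$.

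**Claim 1.** *If $W$ does not contain $F$, then $W\sim_sB^{1\cdot W-1}$.*

By (G1), induction on $j$ gives $B^jP\sim_tPB^{2j}$ and $B^jQ\sim_tQB^{3j}$. For example,
$$B^{j+1}P\sim_tBPB^{2j}\sim_tPB^{2j+2}.$$
Together with (I1), this gives $B^{n-1}P\sim_sB^{2n-1}$ and $B^{n-1}Q\sim_sB^{3n-1}$ for all $n\ge1$. The claim follows by induction on $W$, appending one letter at a time on the right.

**Claim 2.** *For every $x\in X$, we have $B^{2x}\preceq_sB^{x-1}F$.*

For the two initial elements this is (I2). It remains to show that the rules preserve the property. Consider a rule at $n+1\ge2$, with premises $u_i$ and conclusion $v$. Let $\bigwedge_iU_iFW_i\le VF$ be its constraint, so that $u_i=n\cdot U_i$ and $v=n\cdot V$. Multiplying on the left by $B^{n-1}$ gives
$$\bigwedge_iB^{n-1}U_iFW_i\ \preceq_t\ B^{n-1}VF. \tag{6}$$
By Claim 1 and right multiplication, the right side is $\sim_sB^{v-1}F$. If each $u_i$ has the property, then Claim 1 and (5) give, for each $i$,
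$$B^{2v}\ \sim_s\ B^{2u_i}W_i\ \preceq_s\ B^{u_i-1}FW_i\ \sim_s\ B^{n-1}U_iFW_i .$$
With (6), this yields $B^{2v}\preceq_sB^{v-1}F$. Claim 2 is proved.

Since $M$ halts, $X$ contains some $x=\langle\gamma,n+1\rangle$ with $\gamma\in H$ and $n\ge1$. Multiply (G3) on the left by $B^{n-1}$ and use both claims:
$$B^{2x}\ \preceq_s\ B^{x-1}F\ \preceq_s\ B^{x-1}P\ \sim_s\ B^{2x-1}.$$
Thus, with $N=2x-1$,
$$s\wedge\Box^{N+1}\sigma\le\Box^N\sigma\qquad\text{for all }\sigma\in\mathcal B. \tag{7}$$

Define $\rho_0=\tau$ and $\rho_{j+1}=\rho_j'$. Lemma 5 gives $\Box(\rho_{j+1}\vee\Box^i\bot)=\rho_j\vee\Box^{i+1}\bot$ for all $i,j\ge0$. Hence the element $\sigma=\Box\rho_{N+1}$ of $\mathcal B$ satisfies
$$\Box^N\sigma=\tau\vee\Box^{N+1}\bot .$$
By (A1) and induction, $\theta\wedge\Box^j\bot=\bot$ for all $j$. Therefore $\Box^{N+1}\bot\le\Box\neg\theta=\tau$, and so $\Box^N\sigma=\tau$.

Now (7) says $s\wedge\Box\tau\le\tau$. But $s\le\Box\tau\wedge\neg\tau$ by definition. So $s=\bot$. ∎

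This proves Theorem 1.

**Proof of Theorem 3.** Let $A_M^+$ be the conjunction of (A2), (A3), (A4) and $\Box\tau\wedge\neg\tau\to t$. Consider the positive sentence
$$\Psi_M:\qquad\forall\theta\ \exists t\,a_P\,a_Q\,a_F\ \forall q\ \ (A_M^+=\top).$$

Suppose PA proves that $M$ does not halt. By Lemma 8, PA proves $\forall N\,G(N)$. Given any $\theta$, apply Proposition 7 to $\tau=\Box\neg\theta$, and put $t\equiv\exists n\ge1\,d(n)$. Parts (a), (b) and (c) of that proposition give all the conjuncts of $A_M^+$, as in Lemma 9. So $\Psi_M$ is true.

Suppose $M$ halts. Take $\theta$ from Lemma 6 with $\kappa=\top$. Witnesses to $\Psi_M$ for this $\theta$ would satisfy (A1)–(A4) for all $q$, with $s=\Box\tau\wedge\neg\tau\ne\bot$. This contradicts Lemma 10. So $\Psi_M$ is false.

The machines that halt are recursively inseparable from those that enter a designated looping state. PA proves of each machine of the second kind that it does not halt. Hence the truth of $\Psi_M$ is undecidable. ∎

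## 6. A game for solving modal equations

Let $A(\vec p,\vec q)$ be a modal formula with parameters $\vec p$ and unknowns $\vec q$. Let $\Phi$ be the set of its subformulas of the form $\Box C$.

A *type* is a triple $(v,w,S)$, where $v$ and $w$ are truth assignments to $\vec p$ and $\vec q$, and $S\subseteq\Phi$. A type gives a truth value to every subformula of $A$: treat boxed formulas as atoms, true exactly when they lie in $S$. Let $\Theta$ be the set of types that make $A$ true. For $Z\subseteq\Theta$, put
$$\mathrm{Box}(Z)=\{\Box C\in\Phi:\text{every type in }Z\text{ makes }C\text{ true}\}.$$
A pair $(Z,K)$ of subsets of $\Theta$ is *stable* if
$$\text{for every }v\text{ there is a }w\text{ with }(v,w,\mathrm{Box}(Z))\in Z\cup K .$$

The **game of $A$** starts at $(Z,K)=(\Theta,\varnothing)$. Two players alternate, with Solver first.

- **Solver** replaces $Z$ by a subset, possibly $Z$ itself, so that $(Z,K)$ becomes stable.
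- **Spoiler** moves one type from $Z$ to $K$.

A player who cannot move loses. Each move of Spoiler makes $Z$ smaller, so the game is finite. Its winner and a winning strategy can be computed.

Every positive ∀∃ sentence can be put effectively into the form below. Hence the next theorem implies Theorem 2.

**Theorem 11.** *The algebra $\mathfrak D_T$ satisfies*
$$\forall\vec p\,\exists\vec q\ (A_1=\top\text{ or }\dots\text{ or }A_k=\top)$$
*if and only if Solver wins the game of some $A_i$. In that case, solutions can be found effectively as Boolean combinations of the parameters and $\Sigma_1$ sentences.*

*Proof.* Both directions use processes that watch for proofs about their own limits, in the manner of Rosser and Solovay [10]. The self-reference is justified by the recursion theorem. Each process changes its state boundedly often, so PA proves that its limit exists.

**From a strategy to a solution.** Suppose Solver wins the game of $A=A_i$. Fix a winning strategy and sentences $\vec\varphi$ for the parameters. We define a process together with sentences $\lambda_\mu$, for $\mu\in\Theta$.

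The process starts with Solver's first move. At stage $y$ it checks whether $\neg\lambda_\mu$ has a proof $\le y$ for some $\mu$ in the current $Z$. If so, it plays the least such $\mu$ for Spoiler and makes Solver's prescribed reply. Let $(Z,K)$ denote the limit position. It is stable.

For $\mu=(v,w,S)$, the sentence $\lambda_\mu$ says:

> The sentences $\vec\varphi$ have the truth values $v$, $S=\mathrm{Box}(Z)$, and $w$ is the least assignment with $(v,w,S)\in Z\cup K$.

By stability, $T$ proves that exactly one $\lambda_\mu$ holds. Let $\psi_j$ be the disjunction of the $\lambda_\mu$ for which $\mu$ makes $q_j$ true. The limit position is described by a Boolean combination of $\Sigma_1$ sentences, so $\psi_j$ has the asserted form.

We claim that $T$ proves, for each $\mu\in\Theta$,
$$\Box\neg\lambda_\mu\leftrightarrow\mu\notin Z. \tag{8}$$
Reason in $T$. If $\mu\in Z$, a proof of $\neg\lambda_\mu$ would cause a further move, so there is no such proof. If $\mu\in K$, such a proof has been found. Finally, suppose $\mu\notin Z\cup K$. The set $Z\cup K$ only shrinks during the process, so this is a $\Sigma_1$ fact. It is therefore provable, and it provably implies $\neg\lambda_\mu$. This proves (8).

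By induction on subformulas $C$ of $A$, we now show
$$T\vdash C(\vec\varphi,\vec\psi)\leftrightarrow\bigvee\{\lambda_\mu:\mu\text{ makes }C\text{ true}\}.$$
The atomic and Boolean cases are immediate. For the modal case, the induction hypothesis shows that $\Box C(\vec\varphi,\vec\psi)$ holds exactly when $\Box\neg\lambda_\mu$ holds for all $\mu$ making $C$ false. By (8), this means $\Box C\in\mathrm{Box}(Z)$. That in turn means that the unique $\mu$ with $\lambda_\mu$ makes $\Box C$ true.

Every type in $\Theta$ makes $A$ true, so $T\vdash A(\vec\varphi,\vec\psi)$. If $\vec\varphi$ are arithmetical sentences, this argument takes place in PA.

**From Spoiler's strategies to a counterexample.** Suppose Spoiler wins all $k$ games, and fix winning strategies. We define sentences $\vec\varphi$ by a process that refers to them.

The process first searches for an index $i$, sentences $\vec\psi$, and a proof of $A_i(\vec\varphi,\vec\psi)$. If it finds them, it turns to the game of $A=A_i$. For $\mu\in\Theta$, let $[\mu]$ be the conjunction saying that $\vec\varphi$, $\vec\psi$ and the sentences $\Box C(\vec\varphi,\vec\psi)$, for $\Box C\in\Phi$, have the truth values given by $\mu$. Put
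$$Y_y=\{\mu\in\Theta:\neg[\mu]\text{ has no proof}\le y\}.$$

The process maintains a position $(Z,K)$ with Solver to move, initially $(\Theta,\varnothing)$. At stage $y$, if $Y_y\subseteq Z$ and $(Y_y,K)$ is stable, it plays $Y_y$ for Solver and makes Spoiler's prescribed reply. This reply exists because Spoiler's strategy is winning. Otherwise the position stays unchanged.

The sets $Y_y$ decrease and the sets $K$ increase, and we always have $Y_y\subseteq Z\cup K$. Let $Y,Z,K$ denote the limits, and let St be the sentence "$(Y,K)$ is stable". No move occurs after the limits are reached, so
$$Y\cap K=\varnothing\ \to\ \neg\mathrm{St}. \tag{9}$$
If $(Y,K)$ is not stable, let $v^*$ be the least assignment for which no $(v^*,w,\mathrm{Box}(Y))$ lies in $Y\cup K$. If it is stable, or if the initial search never succeeds, let $v^*$ make every variable false. The sentence $\varphi_j$ says that $v^*$ makes $p_j$ true. This completes the definition.

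Suppose, for a contradiction, that some $A_i(\vec\varphi,\vec\psi)$ is provable. Then the search succeeds, and PA verifies its outcome. For that outcome, $T\vdash\bigvee_{\mu\in\Theta}[\mu]$. It follows that $T$ proves
$$\Box C(\vec\varphi,\vec\psi)\leftrightarrow\Box C\in\mathrm{Box}(Y)\qquad(\Box C\in\Phi).$$
Thus $T$ proves that the true type has first component $v^*$ and third component $\mathrm{Box}(Y)$. By the choice of $v^*$,
$$T\vdash\neg\mathrm{St}\wedge[\mu]\to\mu\notin Y\cup K\qquad(\mu\in\Theta). \tag{10}$$

Reason in $T$, and assume $\Box\neg\mathrm{St}$. If $\mu\in K$, this $\Sigma_1$ fact is provable, so (10) gives $\Box\neg[\mu]$. That is, $\mu\notin Y$. Thus $Y\cap K=\varnothing$, and (9) gives $\neg\mathrm{St}$. By Löb's theorem, $T\vdash\neg\mathrm{St}$. Hence, by (10),
$$T\vdash[\mu]\to\mu\notin Y\qquad(\mu\in\Theta). \tag{11}$$

It follows that, for each $E\subseteq\Theta$,
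$$T\vdash Y=E\to\Box(Y\subsetneq E).$$
Indeed, $Y=E$ implies both $\Box\neg[\mu]$ and $\Box(\mu\notin Y)$ for every $\mu\in\Theta\setminus E$. So, under the box, $Y\subseteq E$ and the true type lies in $E$. By (11), that type is not in $Y$.

Induction on $j$ now gives $T\vdash|Y|<j\to\Box^j\bot$. Therefore $T\vdash\Box^{|\Theta|+1}\bot$, contrary to infinite height. So none of the equations has a solution for the parameters $\vec\varphi$. ∎

We can now answer [6, Problem 3.25] for theories of infinite height. In the following corollary, $n=1$ gives the formulation of [6, Theorem 2.6]. Larger $n$ allows the iterated consistency assumptions of [6, Theorem 3.14].

**Corollary 12.** *Suppose $T$ is in the language of arithmetic. Let $A(\vec p,\vec q)$ be a modal formula and let $n\ge1$. The following are equivalent, and it is decidable from $A$ and $n$ whether they hold.*

1. *For all sentences $\vec\varphi$ and every $\Sigma_1$ sentence $\sigma$, there are sentences $\vec\psi$ with*
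$$\mathrm{PA}+\neg\Box^n\bot\vdash\sigma\leftrightarrow\Box A(\vec\varphi,\vec\psi).$$
2. *Solver wins the game of $\neg\Box^n\bot\to(\Box p_0\leftrightarrow\Box A(\vec p,\vec q))$, where $p_0$ is a new parameter.*

*Proof.* If Solver wins, use the first half of the preceding proof with $\sigma'$ from Lemma 5 as the value of $p_0$. That argument takes place in PA, and $\mathrm{PA}+\neg\Box^n\bot\vdash\Box\sigma'\leftrightarrow\sigma$.

If Spoiler wins, Theorem 11 gives parameter values $\varphi_0,\vec\varphi$ for which there is no solution even over $T$. Take $\sigma=\Box\varphi_0$. ∎

## 7. Remaining questions

The ∀∃ theory of $\mathfrak D_T$ is a $\Pi^0_3$ set by its definition, and it is $\Sigma^0_1$-hard by Theorem 1. We have not determined its exact degree. We also leave open whether the positive ∃∀ theory is decidable.
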